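\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Prob}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\sB}{\mathcal B}
\newcommand{\mean}{\mathfrak m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\USC}{\mathsf{USC}_0}
\newcommand{\eqd}{\overset{d}{\sim}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

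\title[Max-stable random sup-measures]{Max-stable random sup-measures\\ under arbitrary normalisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molchanov and Strokorb characterised the random sup-measures that are
max-stable with the norming constants $n$, and represented them by LePage
series. We remove the restriction on the norming: maxima may be normalised by
any non-decreasing maps that depend measurably on the location in a Polish
space. Every random sup-measure that is stable in this sense has the form
$Q(x,Z(x))$, where $Z$ is max-stable of unit Fr\'echet type and $Q$ is
deterministic and jointly upper semicontinuous. The random sup-measures of
this form are exactly the limits of normalised maxima whose hitting
probabilities converge locally uniformly. For affine normalisations this gives
an extremal types theorem and a description of all upper semicontinuous
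max-stable processes, with no continuity assumption on the norming functions
and no assumption on the margins.
\end{abstract}

\maketitle

\section{Introduction}

A random sup-measure records the suprema of a random upper semicontinuous (usc)
function over the subsets of its domain \cite{nor86,otv90}. The function may be
a.s.\ constant at each fixed point and still be random, as happens when its peaks
lie on Poisson points or lines. For this reason random sup-measures cannot in
general be studied through their values at finitely many points.

Molchanov and Strokorb \cite{ms16} described the \emph{semi-simple} max-stable
random sup-measures $Z$ on a locally compact space, that is, those for which the
maximum of $n$ independent copies is distributed as $nZ$. Their laws correspond
to homogeneous, max-completely alternating, usc functionals $\ell$, and they
admit LePage series.

For random vectors, the general max-stable law is obtained from this special
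case by transforming the margins. Gin\'e, Hahn and Vatan \cite{ghv90} carried out
the same reduction for non-degenerate processes with continuous paths, and the
corresponding limit theory is due to de Haan and Lin \cite{dhl01}. For usc paths
the closest work is by Sabourin and Segers \cite{ss17}. They showed that
standardising the margins can destroy upper semicontinuity, and justified the
reduction under sufficient conditions that include non-degenerate margins with
continuously varying parameters. The LePage series on abstract cones
\cite{dmz08} do not give the reduction either, since they presuppose an action of
the scaling group.

This paper shows that the reduction is always possible if one does not insist on
standard margins. Every max-stable random sup-measure can be written as
\begin{equation}\label{eq:intro}
 X\eqd Q(\cdot,Z(\cdot))\eqd\bigvee_{i\geq1}Q\big(\cdot,\Gamma_i^{-1}Y_i(\cdot)\big),
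\end{equation}
where $Z=\bigvee\Gamma_i^{-1}Y_i$ is semi-simple and $Q(x,t)$ is jointly usc and
non-decreasing in $t$. The setting of \cite{ms16} is the case $Q(x,t)=t$. The
normalisations need only be Borel in the location and monotone in the value. In
finite dimensions, such non-linear normalisations go back to Pancheva
\cite{pan85}.

Section~\ref{sec:prelim} collects the tools and states the results of
\cite{ms16} that we use. Section~\ref{sec:factor} proves that a usc family of
non-negative kernels of rank one has a \emph{semicontinuous factorisation}. This
replaces the probability integral transform. It makes both $Q$ and $Z$ usc, so
that any $Q$ can be combined with any $Z$.

Section~\ref{sec:limits} contains the main result, Theorem~\ref{thr:main}: the
laws \eqref{eq:intro} are exactly the \emph{limits of normalised maxima}, provided
that hitting probabilities converge locally uniformly. For affine normalisations
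we also obtain an \emph{extremal types theorem}. Section~\ref{sec:stable} deduces
the \emph{characterisation of all max-stable random sup-measures}, and shows that
stability needs to be checked only for $n=2$ and $n=3$.
Section~\ref{sec:functionals} expresses these laws by \emph{tail dependence
functionals} and extends the dominance property of Choquet random sup-measures.
The \emph{examples} in Section~\ref{sec:examples} show that $Q$ cannot be taken
continuous, that $n=2$ alone is not enough, and that the uniformity in the limit
theorem cannot be dropped.

\section{Random sup-measures, random sets and normalisations}
\label{sec:prelim}

Let $\EE$ be a Polish space and $\Rb=[-\infty,\infty]$. Write $\QQ_+$ for the
strictly positive rationals and $\Gamma_1<\Gamma_2<\cdots$ for the points of a
unit rate Poisson process on $(0,\infty)$. A unit Fr\'echet variable with scale
$a\geq0$ has the distribution function $e^{-a/t}$, $t>0$. It is standard if $a=1$.

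\head{Random sup-measures.}
We identify a usc function $\varphi:\EE\to\Rb$ with its sup-measure
$\varphi(A)=\sup_{x\in A}\varphi(x)$. An empty supremum of non-negative
quantities is $0$, and $\inf\emptyset=\infty$. A \emph{random sup-measure} is a
random usc function $X$ such that $X(G)$ is measurable for all open $G$. Its law
is the joint law of these variables, and $\eqd$ denotes equality of laws. The
pointwise maximum of $n$ independent copies of $X$ is denoted by $X^{\vee n}$.

A \emph{Borel process} is a Borel map $\Omega\times\EE\to\Rb$, and a \emph{random
set} is a Borel subset of $\Omega\times\EE$, where $\Omega$ is a Polish space with
a completed Borel probability measure. Since $X(x)=\inf_{B\ni x}X(B)$, with $B$
running through a countable base, each random sup-measure can be realised as a
Borel process on the space of arrays $(X(B))_B$. The event that a random set hits
a Borel set is analytic and therefore measurable \cite[Th.~21.10]{kec95}.

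\begin{lemma}\label{lemma:section}
Let $F$ be a random set and let $A\subset\EE$ be Borel. There are compact sets
$K_1\subset K_2\subset\cdots\subset A$ such that, almost surely, $F$ hits $A$ if
and only if it hits some $K_i$.
\end{lemma}
\begin{proof}
On the event that $F$ hits $A$, the Jankov--von Neumann theorem
\cite[Th.~18.1]{kec95} gives a measurable selection of $F\cap A$. Its distribution
is a finite Borel measure on $A$, and so is carried by a $\sigma$-compact subset
of $A$.
\end{proof}

By taking unions, one sequence $K_i$ can be made to serve finitely many random sets.

\head{Normalisations.}
A \emph{normalisation} is a Borel map $S:\EE\times\Rb\to\Rb$ that is
non-decreasing in its second argument. It acts by
$(S\varphi)(x)=S(x,\varphi(x))$ and commutes with finite maxima. It is
\emph{affine} if $S(x,u)=a(x)u+b(x)$ with real $a(x)>0$ and $b(x)$. A relation
$SX\eqd X'$ between random sup-measures includes the requirement that $SX$ is
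a.s.\ usc.

For normalisations $S,T$ and $q,q'\in\R$, put
\begin{equation}\label{eq:C}
 C(S,q;T,q')=\{x:\ S(x,u)\geq q\text{ implies }T(x,u)\geq q'\text{ for all }u\}.
\end{equation}
The sets $\{u:S(x,u)\geq q\}$ and $\{u:T(x,u)\geq q'\}$ are upper intervals, so
one contains the other. Hence the reverse implication holds at all $x$ outside
the set \eqref{eq:C}. This set is Borel, since the left end-points of the
intervals, and whether they are included, depend on $x$ in a Borel way.

\begin{lemma}\label{lemma:rigid}
Suppose that $SX$ and $TX$ are a.s.\ usc and $(SX)(K)\eqd(TX)(K)$ for each compact
$K$. Then, almost surely, $SX=TX$ everywhere on $\EE$.
\end{lemma}
\begin{proof}
Fix a rational $q$. Let $F=\{SX\geq q\}$, $F'=\{TX\geq q\}$ and $C=C(S,q;T,q)$.
The sets $F$ and $F'$ hit each compact set with the same probability. By
Lemma~\ref{lemma:section}, this extends to Borel sets. As $F'\setminus C\subset F$,
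it follows that almost surely, for all $B$ in a countable base, $F$ hits
$B\setminus C$ only if $F'$ does. A point of $F\setminus F'$ would lie outside $C$
and have a basic neighbourhood that misses the closed set $F'$. Thus $F\subset F'$
a.s., and the reverse inclusion follows by symmetry.
\end{proof}

\head{Semi-simple random sup-measures.}
A random sup-measure $Z$ with $Z(x)\in[0,\infty)$ for all $x$ is
\emph{semi-simple} if $Z^{\vee n}\eqd nZ$ for all $n$. Then $Z(K)$ is unit
Fr\'echet for compact $K$, and its scale is denoted by $\theta(K)$. We call $Z$
\emph{bounded} if $Z(\EE)<\infty$ a.s.

A Borel set $N$ is \emph{polar} if $Z$ a.s.\ vanishes identically on $N$. By
Lemma~\ref{lemma:section}, this means that $\theta(K)=0$ for all compact
$K\subset N$. A property holds for \emph{quasi every} $x$ if it holds outside a
polar set.

\begin{lemma}\label{lemma:graph}
Let $Z$ be bounded and semi-simple, and let $A\subset\EE\times(0,\infty)$ be Borel.
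If the graph of $Z$ a.s.\ misses $A$, then so does the graph of $rZ$ for each
$r\in\QQ_+$.
\end{lemma}
\begin{proof}
For $r=n$, the graph of $Z^{\vee n}$ lies in the union of the graphs of $n$ copies
of $Z$. For $r=1/n$, write $Z\eqd(Z_1/n)\vee Z'$, where $Z'$ is the maximum of
$Z_2/n,\dots,Z_n/n$. We have $\Prob{Z'(\EE)<\eps}>0$ for each $\eps>0$. If the
graph of $Z_1/n$ hit $A$ above the level $\eps$ with positive probability, then by
independence so would the graph of $Z$. Combining the two cases gives the claim.
\end{proof}

For locally compact $\EE$, let $\USC$ be the family of bounded non-negative usc
functions that vanish outside a compact set. Call $\ell:\USC\to[0,\infty)$ a
\emph{tail dependence functional} if it is positively homogeneous, satisfies
$\ell(f_n)\downarrow\ell(f)$ for $f_n\downarrow f$, and is max-completely
alternating:
\[
 \sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,\ell\Big(f\vee\bigvee_{i\in I}f_i\Big)\leq0,
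 \qquad m\geq1,\quad f,f_1,\dots,f_m\in\USC.
\]

\begin{theorem}[{\cite[Th.~3.3, Th.~3.7, Th.~4.1, Cor.~5.4]{ms16}}]\label{thr:ms}
Let $\EE$ be locally compact.
\begin{enumerate}[(a)]
\item The formula $\Prob{\sup_xf(x)Z(x)<t}=e^{-\ell(f)/t}$, $t>0$, is a bijection
between the laws of semi-simple $Z$ and tail dependence functionals $\ell$.
\item $Z$ is semi-simple if and only if $Z\eqd\bigvee_i\Gamma_i^{-1}Y_i$, where the
$Y_i$ are i.i.d.\ non-negative random sup-measures, independent of $(\Gamma_i)$,
with $\E Y_1(K)<\infty$ for compact $K$.
\item If $\theta(K)=\ell(\ind_K)$, then
$\ell^*(f)=\int_0^\infty\theta(\{f\geq t\})\,dt$ is a tail dependence functional
and $\ell\leq\ell^*$.
\end{enumerate}
\end{theorem}

The semi-simple $Z^*$ that corresponds to $\ell^*$ is the \emph{Choquet random
sup-measure} associated with $Z$.

\section{Semicontinuous factorisation}
\label{sec:factor}

The following deterministic result is proved by gluing local solutions with a
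partition of unity, as in Michael's selection theory \cite{mic56}. The gluing uses
geometric means, because they preserve the product form.

\begin{proposition}\label{prop:factor}
Let $J$ and $\Omega$ be compact metric spaces. Let
$M:\EE\times J\times\Omega\to[0,1]$ be usc and satisfy
\begin{equation}\label{eq:rank}
 M(x,j,\omega)M(x,j',\omega')=M(x,j,\omega')M(x,j',\omega)
\end{equation}
for all values of the arguments. Then $M(x,j,\omega)=\Phi(x,j)\Psi(x,\omega)$ for
bounded non-negative usc functions $\Phi$ on $\EE\times J$ and $\Psi$ on
$\EE\times\Omega$.
\end{proposition}
\begin{proof}
Call a pair $(\Phi,\Psi)$ of continuous positive functions a majorant if
$\Phi\Psi>M$ everywhere. We claim that, for each majorant and each continuous
$N>M$, there is a majorant $(\Phi',\Psi')$ with $\Phi'\leq\Phi$, $\Psi'\leq\Psi$
and $\Phi'\Psi'\leq N$.

Fix $y\in\EE$. By \eqref{eq:rank}, $M(y,j,\omega)=a(j)b(\omega)$ for usc functions
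$a,b\geq0$. Take $a=b=0$ if $M(y,\cdot,\cdot)$ vanishes. The maxima of
$a/\Phi(y,\cdot)$ and $b/\Psi(y,\cdot)$ are attained, and their product is less
than one. After replacing $(a,b)$ by $(\lambda a,b/\lambda)$, we may therefore
assume that $a<\Phi(y,\cdot)$ and $b<\Psi(y,\cdot)$.

Both $a$ and $b$ are limits of strictly decreasing sequences of continuous
functions. By compactness, sufficiently late terms $a_y$ and $b_y$ of these
sequences satisfy
\begin{equation}\label{eq:local}
 a_y(j)<\Phi(x,j),\quad b_y(\omega)<\Psi(x,\omega),\quad
 M(x,j,\omega)<a_y(j)b_y(\omega)<N(x,j,\omega)
\end{equation}
for $x=y$ and all $j,\omega$. These inequalities define an open subset of
$\EE\times J\times\Omega$. By compactness again, they hold for all $j,\omega$ and
all $x$ in a neighbourhood $U_y$ of $y$. Let $(\rho_y)$ be a locally finite
partition of unity subordinate to $(U_y)$. By \eqref{eq:local}, the functions
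\[
 \Phi'(x,j)=\prod_ya_y(j)^{\rho_y(x)},\qquad
 \Psi'(x,\omega)=\prod_yb_y(\omega)^{\rho_y(x)}
\]
have the claimed properties.

Now choose continuous $N_k>M$ with $N_k\downarrow M$, and start from
$\Phi_0=\Psi_0=2$. The claim yields decreasing sequences of continuous positive
functions with $M<\Phi_k\Psi_k\leq N_k$. Their limits are usc and have the product $M$.
\end{proof}

\section{Limits of normalised maxima and their series representations}
\label{sec:limits}

\head{Links and regular convergence.}
A \emph{link} is a usc function $Q:\EE\times[0,\infty)\to\Rb$ that is
non-decreasing, and hence right-continuous, in its second argument. If $z$ is usc
with values in $[0,\infty)$, then $Qz=Q(\cdot,z(\cdot))$ is usc. Indeed, for
$x_k\to x$ and $\eps>0$ we have $\limsup Q(x_k,z(x_k))\leq Q(x,z(x)+\eps)$. We
regard $Q$ as a normalisation by letting $Q(x,u)=Q(x,0)$ for $u<0$ and
$Q(x,\infty)=\infty$.

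\begin{definition}
Borel processes $X_n$ converge \emph{regularly} to a random sup-measure $X$ if
there are a countable dense set $D\subset\R$ and an open cover of $\EE$ such that
\begin{enumerate}[(R1)]
\item for all compact $K_1,\dots,K_m$ and all $q_1,\dots,q_m\in D$,
\[
 \Prob{X_n<q_i\text{ on }K_i,\ i\leq m}\to\Prob{X<q_i\text{ on }K_i,\ i\leq m};
\]
\item for $m=1$ and each $q_1\in D$, this convergence is uniform over the compact
subsets of each member of the cover.
\end{enumerate}
\end{definition}

For finite $\EE$ this is convergence in distribution. For compact $\EE$ it follows
from weak convergence in $C(\EE)$ if $X(K)$ has no atoms for non-empty compact $K$.
In that case $X_n(K_n)$ and $X(K_n)$ converge in law to $X(K)$ whenever $K_n\to K$
in the Hausdorff metric, and (R2) follows by compactness of the space of such sets.

\begin{theorem}\label{thr:main}
For a random sup-measure $X$ on a Polish space, the following are equivalent.
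\begin{enumerate}[(i)]
\item There are a Borel process $W$ and normalisations $S_n$ such that
$S_nW^{\vee n}$ converges regularly to $X$.
\item $X\eqd QZ$ for a link $Q$ and a semi-simple random sup-measure $Z$.
\item There are a link $Q$ and i.i.d.\ non-negative random sup-measures $Y_i$,
independent of $(\Gamma_i)$, such that $\E Y_1(\EE)<\infty$ and
\begin{equation}\label{eq:lepage}
 X\eqd\bigvee_{i\geq1}Q\big(\cdot,\Gamma_i^{-1}Y_i(\cdot)\big).
\end{equation}
\end{enumerate}
In \textup{(ii)}, $Z$ can be chosen bounded.
\end{theorem}

\begin{proof}
The main task is to deduce (ii), with bounded $Z$, from (i). We first attach a
max-stable random function $Z_q$ to each level $q$. We then show that the ratios of
these functions are deterministic, and factorise.

\smallskip
\textsl{Step 1. A max-stable array.}
Take a countable base of $\EE$ that is closed under finite unions, and let $\sB$
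consist of its non-empty members that lie in some set of the cover. Then $\sB$ is a
base, and each non-empty compact subset of a member of $\sB$ has a decreasing base
of neighbourhoods in $\sB$. Put
\[
 \theta_q(A)=-\log\Prob{X<q\text{ on }A},\qquad
 J=\{(B,q)\in\sB\times D:\ \theta_q(B)<\infty\}.
\]
Call $(A,q)$ \emph{admissible} if $A$ is a Borel subset of some $B$ with
$(B,q)\in J$. For $s\in\QQ_+$, consider the event
\[
 H_n(A,q,s)=\{S_{\lceil ns\rceil}W\geq q\text{ somewhere on }A\}.
\]
With $m=\lceil ns\rceil$, the probability that $S_mW^{\vee m}<q$ on $A$ equals
$(1-\P H_n(A,q,s))^m$. Lemma~\ref{lemma:section} extends (R2) from compact to Borel
sets. Hence, for each $(B,q)\in J$ and $s\in\QQ_+$,
\begin{equation}\label{eq:uniform}
 n\,\P H_n(A,q,s)\to\theta_q(A)/s\qquad\text{uniformly over Borel }A\subset B.
\end{equation}

The multiplicative semigroup of positive integers is abelian and so has an
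invariant mean \cite{day57}. This is a positive linear functional $\mean$ on bounded
sequences such that $\mean(1)=1$ and $\mean(a_{pn})=\mean(a_n)$ for all integers
$p\geq1$. Letting $p\to\infty$ shows that $\liminf a_n\leq\mean(a_n)\leq\limsup a_n$.

Let $I$ be a finite set of triples $\alpha=(A,q,s)$ with admissible $(A,q)$. Give
each non-zero $v\in\{0,1\}^I$ the mass
$\mean(n\Prob{(\ind_{H_n(\alpha)})_{\alpha\in I}=v})$, which is well defined by
\eqref{eq:uniform}. Let $(\eta(\alpha))_{\alpha\in I}$ be the coordinatewise maximum
of a Poisson process with this intensity. These laws are consistent, so they define
a $\{0,1\}$-valued process $\eta$. It satisfies
\begin{gather}
 \Prob{\eta(\beta)=0,\ \beta\in I}
 =\exp\Big\{-\mean\Big(n\,\P\bigcup_{\beta\in I}H_n(\beta)\Big)\Big\},\label{eq:void}\\
 \Prob{\eta(\alpha)=1;\ \eta(\beta)=0,\ \beta\in I}
 \leq\mean\Big(n\,\P\Big(H_n(\alpha)\setminus\bigcup_{\beta\in I}H_n(\beta)\Big)\Big).
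 \label{eq:diff}
\end{gather}

If $(A,q)$ and $(A,q')$ are admissible, then
\begin{equation}\label{eq:key}
 \Prob{\eta(A,q,s)=1,\ \eta(A,q',s')=0}
 \leq\sup_{A'\subset A}\Big(\frac{\theta_q(A')}{s}-\frac{\theta_{q'}(A')}{s'}\Big),
\end{equation}
where $A'$ runs through Borel sets. To see this, let
$A_n=A\setminus C(S_{\lceil ns\rceil},q;S_{\lceil ns'\rceil},q')$. By \eqref{eq:C},
we have $H_n(A_n,q',s')\subset H_n(A_n,q,s)$ and
\[
 H_n(A,q,s)\setminus H_n(A,q',s')\subset H_n(A_n,q,s)\setminus H_n(A_n,q',s').
\]
By \eqref{eq:uniform}, $n$ times the probability of the right-hand side is
$\theta_q(A_n)/s-\theta_{q'}(A_n)/s'+o(1)$. Now \eqref{eq:key} follows from
\eqref{eq:diff}.

Taking $q=q'$ in \eqref{eq:key} shows that $\eta(A,q,s)$ is a.s.\ non-increasing in
$s$. Put
\[
 \zeta(A,q)=\sup\{s\in\QQ_+:\ \eta(A,q,s)=1\}.
\]
Since $\Prob{\eta(A,q,s)=0}=e^{-\theta_q(A)/s}$ is continuous in $s$, the variable
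$\zeta(A,q)$ is unit Fr\'echet with scale $\theta_q(A)$, and
$\eta(A,q,s)=\ind_{\zeta(A,q)\geq s}$ a.s. Next, $H_n(A,q,ps)=H_{pn}(A,q,s)$. By the
invariance of $\mean$, multiplying all $s$ by an integer $p$ therefore divides the
exponent in \eqref{eq:void} by $p$. This means that
\begin{equation}\label{eq:zeta}
 \zeta^{\vee p}\eqd p\zeta,\qquad p\geq1.
\end{equation}
Finally, \eqref{eq:diff} shows that, for admissible pairs,
\begin{equation}\label{eq:cover}
 \zeta(A,q')\leq\max_{i\leq m}\zeta(A_i,q)\quad\text{a.s.}\qquad
 \text{if }A\subset A_1\cup\dots\cup A_m\text{ and }q'\geq q.
\end{equation}

\smallskip
\textsl{Step 2. The functions $Z_q$.}
Let $\Omega$ be the closed set of arrays $\omega\in[0,\infty)^J$ that satisfy the
inequalities \eqref{eq:cover} for pairs from $J$. Equip it with the law of
$(\zeta(B,q))_{(B,q)\in J}$. For $q\in D$ define
\[
 Z_q(x)=Z_q(x,\omega)=\inf\{\omega(B,q):\ (B,q)\in J,\ x\in B\}.
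\]
This function is usc in $(x,\omega)$, and it is finite exactly when $x$ lies in the
open set $\EE_q=\bigcup\{B:(B,q)\in J\}$. By \eqref{eq:cover}, it is non-increasing
in $q$, and the map $\omega\mapsto Z_q(\cdot,\omega)$ commutes with finite maxima and
with positive scalars.

Let $(K,q)$ be admissible, with $K$ compact and non-empty. We claim that
\begin{equation}\label{eq:compact}
 Z_q(K)=\zeta(K,q)\quad\text{a.s.}
\end{equation}
Take a decreasing base of neighbourhoods $G_i$ of $K$ with $(G_i,q)\in J$. If
$Z_q(K)<t$, then finitely many sets $B$ with $\zeta(B,q)<t$ cover $K$, and so cover
some $G_i$. Hence $Z_q(K)=\inf_i\zeta(G_i,q)\geq\zeta(K,q)$ a.s. Since $X$ is usc,
$\theta_q(G_i)\downarrow\theta_q(K)$. The two sides thus have the same law, which
proves \eqref{eq:compact}.

Combining (R1), \eqref{eq:void} with $s=1$, and \eqref{eq:compact} gives
\begin{equation}\label{eq:levels}
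 \Prob{Z_{q_i}<1\text{ on }A_i,\ i\leq m}=\Prob{X<q_i\text{ on }A_i,\ i\leq m}
\end{equation}
for admissible $(A_i,q_i)$ with compact $A_i$. By Lemma~\ref{lemma:section}, it holds
for all admissible pairs.

\smallskip
\textsl{Step 3. The ratios are deterministic.}
For $q,q'\in D$ and $c\in\QQ_+$, write $C_n(q,q',c)=C(S_n,q;S_{\lceil cn\rceil},q')$.
We show that there are a sequence $n_k\to\infty$ and a Borel set $\Omega_0$ of
probability one such that, for all $\omega\in\Omega_0$, $x\in\EE$ and all $q,q',c$,
\begin{equation}\label{eq:star}
\begin{aligned}
 Z_{q'}(x,\omega)<cZ_q(x,\omega)&\quad\Longrightarrow\quad
   x\notin C_{n_k}(q,q',c)\text{ for all large }k,\\
 Z_{q'}(x,\omega)>cZ_q(x,\omega)&\quad\Longrightarrow\quad
   x\in C_{n_k}(q,q',c)\text{ for all large }k.
\end{aligned}
\end{equation}

Fix $q,q',c$ and $B$ with $(B,q),(B,q')\in J$, and abbreviate $C_n=C_n(q,q',c)$. We
have $H_n(A,q,1)\subset H_n(A,q',c)$ if $A\subset C_n$, and the reverse inclusion if
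$A$ misses $C_n$. By \eqref{eq:uniform}, there are positive $\eps_n\to0$ such that
$\theta_q(A)-\theta_{q'}(A)/c$ is at most $\eps_n$ for $A\subset B\cap C_n$ and at
least $-\eps_n$ for $A\subset B\setminus C_n$. Apply \eqref{eq:key} and
\eqref{eq:compact} to the compact subsets of these two sets, and then use
Lemma~\ref{lemma:section}. For $s\in\QQ_+$ this gives
\begin{align*}
 \Prob{Z_q\geq s\text{ somewhere on }B\cap C_n,\ Z_{q'}<cs\text{ on }B}&\leq\eps_n/s,\\
 \Prob{Z_{q'}\geq cs\text{ somewhere on }B\setminus C_n,\ Z_q<s\text{ on }B}&\leq\eps_n/s.
\end{align*}
By diagonalisation, choose $n_k$ such that $\sum_k\eps_{n_k}<\infty$ for each of the
countably many $(q,q',c,B)$. By the Borel--Cantelli lemma, there is a Borel set
$\Omega_0$ of probability one on which, for each $(q,q',c,B,s)$, these events occur
for only finitely many $n_k$.

Let $\omega\in\Omega_0$ and $x\in\EE_q\cap\EE_{q'}$. If $Z_{q'}(x)<cZ_q(x)$, pick a
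rational $s$ with $Z_{q'}(x)/c<s<Z_q(x)$, and then $B\ni x$ as above on which
$Z_{q'}<cs$. The first event occurs whenever $x\in C_n$, so the first line of
\eqref{eq:star} follows. The second line follows in the same way from the second event.

Now let $x\in\EE_{q'}\setminus\EE_q$. Then $X(x)\geq q$ a.s., since $X$ is usc. By
(R1), $n\P H_n(\{x\},q,1)\to\infty$, whereas $n\P H_n(\{x\},q',c)$ is bounded. Hence
$x\notin C_n$ for large $n$. Likewise, each $x\in\EE_q\setminus\EE_{q'}$ lies in $C_n$
for large $n$. Outside $\EE_q\cup\EE_{q'}$ neither premise holds. This proves
\eqref{eq:star}.

The two conclusions in \eqref{eq:star} exclude each other and do not involve
$\omega$. So no rational $c>0$ lies strictly between two values of the ratio
$Z_{q'}(x,\cdot)/Z_q(x,\cdot)$ on $\Omega_0$. Therefore
\begin{equation}\label{eq:ratio}
 Z_q(x,\omega)Z_{q'}(x,\omega')=Z_q(x,\omega')Z_{q'}(x,\omega),\qquad
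 x\in\EE_q\cap\EE_{q'},\quad\omega,\omega'\in\Omega_0.
\end{equation}

\smallskip
\textsl{Step 4. Factorisation.}
Enumerate $J$ as $(B_j,q_j)$, $j=1,2,\dots$, and choose continuous
$\chi_j:\EE\to[0,1]$ with $\{\chi_j>0\}=B_j$. Choose disjoint compact sets
$\Omega_1,\Omega_2,\ldots\subset\Omega_0$ whose union $\Omega'$ has probability one.
Let $c_n\geq1$ be an upper bound for $\omega(B_j,q_j)$ over $j\leq n$ and
$\omega\in\Omega_1\cup\dots\cup\Omega_n$.

Let $J^*$ and $\Omega^*$ be the one-point compactifications of the discrete set $J$
and of the topological sum of the $\Omega_m$. On $\EE\times J^*\times\Omega^*$ define
\[
 M(x,j,\omega)=\frac{\chi_j(x)\,Z_{q_j}(x,\omega)}{2^jc_j\cdot2^mc_m}
 \qquad\text{for }x\in B_j,\ \omega\in\Omega_m,
\]
and $M=0$ elsewhere. On the closed and open set $\EE\times\{j\}\times\Omega_m$ this
function is usc and bounded by $2^{-j-m}$. So $M$ is the sum of a uniformly convergent
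series of usc functions, and is usc. By \eqref{eq:ratio}, it satisfies
\eqref{eq:rank}.

Proposition~\ref{prop:factor} gives $M=\Phi\Psi$. The function
$V_j=2^jc_j\Phi(\cdot,j)/\chi_j$ is finite and usc on $B_j$. For
$\omega\in\Omega_m$, the function $\psi_\omega=2^mc_m\Psi(\cdot,\omega)$ is bounded
and usc on $\EE$, and $Z_{q_j}(\cdot,\omega)=V_j\psi_\omega$ on $B_j$.

For each $\omega\in\Omega$, let $Z(\cdot,\omega)$ be the smallest usc majorant of
\[
 z(x,\omega)=\sup\{Z_{q_j}(x,\omega)/V_j(x):\ x\in B_j,\ V_j(x)>0\}.
\]
The function $z$ is Borel, and $Z$ has the same suprema as $z$ over open sets. So $Z$
is a random sup-measure. For $\omega\in\Omega'$ we have $z\leq\psi_\omega$, with
equality wherever some $V_j$ is positive. Since $\psi_\omega$ is usc, the same is true
of $Z$. Hence $Z$ is bounded and
\begin{equation}\label{eq:VZ}
 Z_{q_j}(x,\omega)=V_j(x)Z(x,\omega),\qquad x\in B_j,\ \omega\in\Omega'.
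\end{equation}
The map $\omega\mapsto Z(\cdot,\omega)$ commutes with finite maxima and with positive
scalars. By \eqref{eq:zeta}, $Z$ is semi-simple.

\smallskip
\textsl{Step 5. The link.}
Put
\begin{equation}\label{eq:Q}
 Q(x,t)=\inf\{q_j:\ x\in B_j,\ tV_j(x)<1\}.
\end{equation}
Each set $\{(x,t):x\in B_j,\ tV_j(x)<1\}$ is open, so $Q$ is a link. By \eqref{eq:VZ}
and the upper semicontinuity of the $Z_q$, almost surely for all $x$,
\[
 Q(x,Z(x))=\inf\{q_j:\ x\in B_j,\ Z_{q_j}<1\text{ on }B_j\}.
\]
For $(B,q)\in(\sB\times D)\setminus J$, the event $\{X<q\text{ on }B\}$ is null. So,
almost surely for all $x$,
\[
 X(x)=\inf\{q_j:\ x\in B_j,\ X<q_j\text{ on }B_j\}.
\]
By \eqref{eq:levels}, the two countable families of events on the right-hand sides
have the same joint law. Thus $X\eqd QZ$.

\smallskip
\textsl{The remaining implications.}
If (ii) holds, take $W=Z$ and $S_n(x,u)=Q(x,u/n)$. Then $S_nW^{\vee n}\eqd X$ for all
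$n$, which gives (i). In particular, we may assume in (ii) that $Z$ is bounded.

To obtain (iii), embed $\EE$ densely in a compact metric space. The formula
$\bar Z(G)=Z(G\cap\EE)$ for open $G$ defines a semi-simple random sup-measure on that
space, and it agrees with $Z$ at the points of $\EE$. Apply
Theorem~\ref{thr:ms}(b) to $\bar Z$ and restrict to $\EE$. This gives
$Z\eqd\bigvee\Gamma_i^{-1}Y_i$ with $\E Y_1(\EE)<\infty$. For any such $Y_i$ we have
$\Gamma_i^{-1}Y_i(\EE)\to0$ a.s. Hence the series is usc and semi-simple, and its
supremum is attained at each point and so commutes with $Q$. Therefore (ii) and (iii)
are equivalent.
\end{proof}

\head{Extremal types.}
Let $g_\gamma(t)=(t^\gamma-1)/\gamma$ for $\gamma\neq0$ and $g_0(t)=\log t$, extended
to $t=0$ by continuity. A function on $[0,\infty)$ is of \emph{GEV form} if it equals
$\mu+\sigma g_\gamma$ with $\mu,\gamma\in\R$ and $\sigma>0$. By the
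Fisher--Tippett--Gnedenko theorem \cite[Th.~1.1.3]{dhf06}, the non-degenerate
max-stable laws on $\R$ are the images of the standard Fr\'echet law under such
functions. The next result extends that theorem to random sup-measures. Its second
alternative corresponds to the degenerate limits of the classical theory.

\begin{theorem}\label{thr:types}
If the normalisations in Theorem~\ref{thr:main}\textup{(i)} are affine, then $Q$ and a
bounded $Z$ in \textup{(ii)} can be chosen so that, for quasi every $x$, the function
$Q(x,\cdot)$ is of GEV form or takes at most one finite value.
\end{theorem}
\begin{proof}
Take $Q$ and $Z$ from the preceding proof. Both alternatives can be tested at rational
$t$, and the GEV parameters are Borel functions of $Q(x,1)$, $Q(x,2)$ and $Q(x,4)$. So
the exceptional set is Borel. It is thus enough to consider a point $x$ such that
$Z(x,\omega)>0$ for some $\omega\in\Omega'$ and $g=Q(x,\cdot)$ takes two finite
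values, and to show that $g$ is of GEV form.

The function $v(q)=Z_q(x,\omega)/Z(x,\omega)$ is non-increasing. By \eqref{eq:VZ} and
\eqref{eq:Q}, $g(t)=\inf\{q\in D:v(q)<1/t\}$ for $t>0$. Fix $c\in\QQ_+$ and consider
the increasing affine maps
\[
 T_k=S_{\lceil cn_k\rceil}(x,\cdot)\circ S_{n_k}(x,\cdot)^{-1}.
\]
Then $x\in C_{n_k}(q,q',c)$ if and only if $T_k(q)\geq q'$. So \eqref{eq:star} gives,
for $t>0$ and $q,q'\in D$,
\begin{equation}\label{eq:lines}
\begin{aligned}
 q<g(t),\ q'>g(t/c)&\quad\Longrightarrow\quad T_k(q)<q'\text{ for all large }k,\\
 q>g(t),\ q'<g(t/c)&\quad\Longrightarrow\quad T_k(q)\geq q'\text{ for all large }k.
\end{aligned}
\end{equation}

By right-continuity, there are $0<t_1<t_2$ such that
$-\infty<g(t_1/c)<g(t_2/c)<\infty$ for all $c$ near $1$. For such $c$,
\eqref{eq:lines} shows that the graph of $T_k$ eventually meets every neighbourhood of
each of the points $(g(t_i),g(t_i/c))$, $i=1,2$. These points differ in both
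coordinates, so $T_k$ converges to a strictly increasing affine map $T$.

We claim that $g(t/c)=T(g(t))$ for all $t>0$. If $g(t/c)<T(g(t))$, there are $q<g(t)$
and $q'>g(t/c)$ in $D$ with $T(q)>q'$, contrary to the first line of \eqref{eq:lines}.
The second line excludes the opposite inequality.

The rationals near $1$ generate the group $\QQ_+$. Hence $g(ct)=a_cg(t)+b_c$ with
$a_c>0$ and $b_c\in\R$ for all $c\in\QQ_+$. In particular, $g$ is finite on
$(0,\infty)$, and $g(\xi)$ is a non-degenerate max-stable variable for a standard
Fr\'echet $\xi$. A non-decreasing right-continuous $g$ is determined by the law of
$g(\xi)$, so $g$ is of GEV form.
\end{proof}

\section{Max-stable random sup-measures}
\label{sec:stable}

\head{General normalisations.}

\begin{definition}
Random sup-measures $X$ and $X'$ are of the \emph{same type} if $SX\eqd X'$ and
$TX'\eqd X$ for some normalisations $S$ and $T$. We call $X$ \emph{max-stable} if
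$X^{\vee n}$ and $X$ are of the same type for all $n$.
\end{definition}

\begin{theorem}\label{thr:stable}
For a random sup-measure $X$ on a Polish space, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is max-stable.
\item $X^{\vee2}$ and $X^{\vee3}$ are of the same type as $X$.
\item $X\eqd QZ$ for a semi-simple $Z$ and a link $Q$ such that $Q(x,\cdot)$ is
constant or strictly increasing for quasi every $x$.
\item $X$ is of the same type as a semi-simple random sup-measure.
\end{enumerate}
In this case $X$ has the series representation \eqref{eq:lepage}. The semi-simple
random sup-measure in \textup{(iv)} is unique in law up to multiplication by a
deterministic positive Borel function.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let $S_pX^{\vee p}\eqd X$ and $T_pX\eqd X^{\vee p}$ for
$p=2,3$. Then $S_pX^{\vee pm}\eqd X^{\vee m}$ for all $m$. By composition, each
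$m=2^a3^b$ with integers $a,b\geq0$ has a normalisation $S_m$ with
$S_mX^{\vee m}\eqd X$. Let $m(n)$ be the largest such number not exceeding $n$. Since
$\log2/\log3$ is irrational, $n/m(n)\to1$. Moreover,
\[
 \Prob{S_{m(n)}X^{\vee n}<q_i\text{ on }K_i\text{ for all }i}
 =\Prob{X<q_i\text{ on }K_i\text{ for all }i}^{n/m(n)}.
\]
So $S_{m(n)}X^{\vee n}$ converges regularly to $X$. Theorem~\ref{thr:main} gives
\eqref{eq:lepage} and $X\eqd QZ$ with bounded $Z$.

We show that every such pair $(Q,Z)$ is as in (iii). Since $Q(pZ)\eqd X^{\vee p}$,
Lemma~\ref{lemma:rigid} shows that, almost surely for all $x$, the identities
\begin{equation}\label{eq:orbit}
 T_p(x,Q(x,t))=Q(x,pt),\qquad S_p(x,Q(x,pt))=Q(x,t),\qquad p=2,3,
\end{equation}
hold at $t=Z(x)$. By Lemma~\ref{lemma:graph}, almost surely they hold for all $x$ with
$Z(x)>0$ and all $t$ in the dense set $\QQ_+Z(x)$.

Suppose that, at such an $x$, the function $Q(x,\cdot)$ is not strictly increasing.
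Then $Q(x,t)=Q(x,t')$ for some $t<t'$ in this dense set. By \eqref{eq:orbit},
$Q(x,ct)=Q(x,ct')$ for all $c=2^a3^b$ with $a,b\in\mathbb Z$. The intervals $(ct,ct')$
cover $(0,\infty)$. So $Q(x,\cdot)$ is constant there, and by right-continuity on
$[0,\infty)$. Thus $Z$ a.s.\ vanishes on the Borel set
\begin{equation}\label{eq:NQ}
 N_Q=\{x:\ Q(x,\cdot)\text{ is neither constant nor strictly increasing}\}.
\end{equation}

(iii)$\Rightarrow$(iv). The set $A$ where $Q(x,\cdot)$ is not constant is the union of
the sets $\{Q(\cdot,0)<q\}\cap\{Q(\cdot,t)\geq q\}$ over $q\in\QQ$ and $t\in\QQ_+$.
So it is a union of closed sets $F_k$, $k\geq1$. The function
$w=\sup_k2^{-k}\ind_{F_k}$ is usc and is positive exactly on $A$. Hence $Z'=wZ$ is
semi-simple.

Take $X=QZ$. Then $X(x)=Q(x,Z'(x)/w(x))$ on $A$, and $X(x)=Q(x,0)$ elsewhere. In the
other direction, almost surely,
\[
 Z'(x)=w(x)\sup\{t\in\QQ_+:\ Q(x,t)\leq X(x)\}\qquad\text{on }A\setminus N_Q,
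\]
and $Z'(x)=0$ elsewhere. Both formulas define normalisations.

(iv)$\Rightarrow$(i). Being of the same type is an equivalence relation, and it is
preserved by passing to $n$-fold maxima. A semi-simple $Z$ is of the same type as
$Z^{\vee n}\eqd nZ$.

\textsl{Uniqueness.} Let $Z$ and $Z'=SZ$ be semi-simple, and let $TZ'\eqd Z$. Then
$S(nZ)\eqd nSZ$. By Lemma~\ref{lemma:rigid}, almost surely $S(x,nZ(x))=nZ'(x)$ for all
$n$ and $x$. If $Z(x)=0$, this forces $Z'(x)=0$. If $Z(x)>0$, monotonicity gives
$S(x,k)/k\to Z'(x)/Z(x)$ as $k\to\infty$. Lemma~\ref{lemma:rigid} also gives $TZ'=Z$,
so by symmetry $Z$ and $Z'$ have the same zeros. Hence $Z'=cZ$, where
$c(x)=\lim_kS(x,k)/k$ if this limit exists in $(0,\infty)$, and $c(x)=1$ otherwise.
\end{proof}

\head{Affine normalisations.}

\begin{corollary}\label{cor:affine}
A random sup-measure $X$ satisfies $X^{\vee n}\eqd a_nX+b_n$ for $n=2,3$, with Borel
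functions $a_n>0$ and $b_n$, if and only if $X\eqd QZ$ for a semi-simple $Z$ and a link
$Q$ such that, for quasi every $x$, either $Q(x,\cdot)$ is constant or
\begin{equation}\label{eq:gev}
 Q(x,t)=\mu(x)+\sigma(x)g_{\gamma(x)}(t),\qquad t\geq0,
\end{equation}
with $\sigma(x)>0$. The relation then holds for all $n$.
\end{corollary}
\begin{proof}
\textsl{Necessity.} The normalisations $S_{m(n)}$ in the preceding proof can be taken
affine. Choose $(Q,Z)$ by Theorem~\ref{thr:types}. As shown above, $N_Q$ is polar. A
strictly increasing function takes more than one finite value, so the claim follows.

\textsl{Sufficiency.} On the Borel set where \eqref{eq:gev} holds, put $a_n=n^\gamma$
and $b_n=\mu(1-n^\gamma)+\sigma g_\gamma(n)$. Elsewhere put $a_n=1$ and $b_n=0$. Then
$Q(nZ)=a_nQZ+b_n$ a.s.
\end{proof}

If each $X(x)$ is a non-degenerate real variable, as in \cite{ss17}, then $a_n$ and
$b_n$ are determined by the marginal quantiles and are automatically Borel. So
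Corollary~\ref{cor:affine} covers every usc max-stable process with such margins.

\section{Tail dependence functionals and dominance}
\label{sec:functionals}

In this section $\EE$ is locally compact. Let $Q$ be a link, $K$ a compact set and
$q\in\R$, and suppose that $Q(\cdot,0)<q$ on $K$. Define
\[
 f_{K,q}(x)=1/\inf\{t:\ Q(x,t)\geq q\},\qquad x\in K,
\]
and $f_{K,q}=0$ outside $K$. This function is finite by right-continuity. For $c>0$,
the set $\{f_{K,q}\geq c\}=\{x\in K:Q(x,1/c)\geq q\}$ is closed. Hence
$f_{K,q}\in\USC$.

\begin{corollary}
For each link $Q$ and each tail dependence functional $\ell$, there is a unique law of
a random sup-measure $X$ such that $X\geq Q(\cdot,0)$ a.s.\ and
\begin{equation}\label{eq:fidi}
 \Prob{X(K_i)<q_i,\ i\leq m}=\exp\Big\{-\ell\Big(\bigvee_{i\leq m}f_{K_i,q_i}\Big)\Big\}
\end{equation}
whenever $Q(\cdot,0)<q_i$ on the compact set $K_i$ for all $i$.
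\begin{enumerate}[(a)]
\item The laws obtained in this way are exactly those of Theorem~\ref{thr:main}.
\item The max-stable laws are exactly those obtained from pairs $(Q,\ell)$ with
$\ell(\ind_K)=0$ for all compact subsets $K$ of the set $N_Q$ in \eqref{eq:NQ}.
\item Replacing $\ell$ by the Choquet integral $\ell^*$ preserves the condition in
\textup{(b)} and the law of each $X(x)$, and does not increase any of the
probabilities \eqref{eq:fidi}.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Z$ correspond to $\ell$ by Theorem~\ref{thr:ms}(a), and put $X=QZ$. For $x\in K$,
we have $Q(x,t)<q$ if and only if $tf_{K,q}(x)<1$. This gives \eqref{eq:fidi}. For all
other choices of $(K_i,q_i)$ the probability is zero, so uniqueness follows from
Lemma~\ref{lemma:section}. Now (a) and (b) restate Theorems~\ref{thr:main}
and~\ref{thr:stable}. Part (c) holds because $\ell\leq\ell^*$, with equality on
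multiples of indicator functions.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}[No continuous link and no standard margins]
Let $\EE=[0,1]$ and let $\xi_1,\xi_2$ be independent standard Fr\'echet variables. Put
$X(0)=\xi_1$ and $X(x)=-1/\xi_2$ for $x>0$. Then $X$ is max-stable with $b_n=0$,
$a_n(0)=n$, and $a_n(x)=1/n$ for $x>0$. As in \cite[Ex.~5.1]{ss17}, standardising the
margins fails: the resulting process is not usc on the event $\{\xi_2>\xi_1\}$. A
representation is given by
\[
 Z(0)=\xi_1,\quad Q(0,t)=t,\qquad Z(x)=x\xi_2,\quad Q(x,t)=-x/t\quad(x>0).
\]
In any representation the marginal laws force $Q(0,1)>0$ and $Q(x,1)<0$ for $x>0$, so
$Q$ cannot be continuous.
\end{example}

\begin{example}[The value $n=2$ is not enough]
Let $\EE=\{1,2\}$ and $I=\bigcup_{k\in\mathbb Z}[2^k,2^{k+1/2})$. Let $\Pi$ and $\Pi'$
be independent copies of $\{\Gamma_i^{-1},i\geq1\}$, and put
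\[
 X(1)=\max\Pi,\qquad X(2)=\max\big((\Pi\cap I)\cup(\Pi'\setminus I)\big).
\]
Both margins are standard Fr\'echet, and $X^{\vee2}\eqd2X$. In a representation
$X\eqd QZ$ the margins would force $Q$ to be linear in $t$, so $X$ would be
semi-simple. However, the common value of tied coordinates of $X$ has a positive
density throughout $I$, whereas for $X^{\vee3}/3$ it lies in $I/3$. The set
$I\setminus(I/3)$ has positive measure, so there is no representation.
\end{example}

\begin{example}[Condition (R2) cannot be dropped]
Let $\EE$ consist of two sheets $L_k=[0,1]\times\{k\}$, $k=1,2$. Let $U_i$ be i.i.d.\
uniform on $[0,1]$ and independent of $(\Gamma_i)$. Put $W(U_i,k)=-\log\Gamma_i$ for
both $k$, and $W=-\infty$ elsewhere. Let $c_n(x)\in\{1,2\}$ be one plus the $n$th binary
digit of $x$. Take $S_n(u)=u-\log n$ on $L_1$ and $S_n(u)=c_n(x)(u-\log n)$ at the point
$(x,2)$.

Given compact $K_i$ and levels $q_i$, let $f_k(x)=\max\{e^{-q_i}:(x,k)\in K_i\}$. Then
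\[
 -\log\Prob{S_nW^{\vee n}<q_i\text{ on }K_i\text{ for all }i}
 =\int_0^1f_1\vee f_2^{1/c_n}\,dx
 \to\int_0^1\frac{f_1\vee f_2+f_1\vee\sqrt{f_2}}{2}\,dx.
\]
So (R1) holds for the random sup-measure $X$ with $X(U_i,1)=-\log\Gamma_i$,
$X(U_i,2)=-\kappa_i\log\Gamma_i$, and $X=-\infty$ elsewhere. Here the $\kappa_i$ are
independent uniform marks in $\{1,2\}$.

Suppose that $X=QZ$. For compact $K\subset L_k$ of length $|K|$, we have
$\Prob{X(K)<q}=e^{-|K|v_k(q)}$, where $v_1(q)=e^{-q}$ and
$v_2(q)=(e^{-q}+e^{-q/2})/2$. Let $T$ act on $L_k$ by the homeomorphism
$u\mapsto v_k^{-1}(v_k(u)/2)$. Lemma~\ref{lemma:rigid}, applied on each sheet, gives
$TX=Q(2Z)\eqd X^{\vee2}$.

The suprema of $X^{\vee2}$ over the two sheets a.s.\ have the same sign. On the other
hand, $u_0=v_2^{-1}(2)$ is smaller than $v_1^{-1}(2)=-\log2$. With positive probability
$\kappa_1=1$ and $-\log\Gamma_1\in(u_0,-\log2)$, and then $(TX)(L_1)<0<(TX)(L_2)$. So
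$X$ has no representation, although it is a limit in the sense of (R1) under affine
normalisations.
\end{example}

\begin{example}[Normalisations must fix the location]
Let $F$ be any bivariate distribution function such that all powers $F^r$, $r>0$, are
distribution functions. On the discrete space $\{1,2\}\times\QQ_+$, let the vectors
$X(\cdot,r)$ be independent with laws $F^r$. Then $X^{\vee n}$ is distributed as $X$
composed with the homeomorphism $(k,r)\mapsto(k,nr)$. Thus, if normalisations could
move points, stability would impose nothing on $F$ beyond max-infinite divisibility.
\end{example}

\end{document}
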